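\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title[Hookean elastodynamics at critical regularity]{Large Data Global Well-posedness and Norm Inflation for Incompressible Hookean Elastodynamics in Critical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global well-posedness of incompressible Hookean elastodynamics for data of any size $A$ in $\dot B^{\frac n2+1}_{2,1}\times\dot B^{\frac n2}_{2,1}(\R^n)$, $n\ge2$, provided each dyadic piece is smaller than a fixed negative power of $1+A$. For $n\ge3$ the dependence on $A$ cannot be removed: there is norm inflation at the origin in the critical Sobolev space, and in every critical Besov space with summability index $q>1$. For $n=2$ the flow is not uniformly continuous in these spaces.
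\end{abstract}

\maketitle

\section{Introduction}

This paper concerns incompressible Hookean elastodynamics in $\R^n$, $n\ge2$, at the scaling critical regularity. We construct global solutions with arbitrarily large critical Besov norm, and we show that the problem is ill-posed in the critical Sobolev space when $n\ge3$.

Let $X(t,y)=y+Y(t,y)$ be the flow map and $F=\nabla X$, that is, $F_{lj}=\partial_jX^l$. With $\Box=\partial_t^2-\Delta$ and $Y[t]=(Y(t),\partial_tY(t))$, the equations are
\begin{equation}\label{ela}
F^T\Box Y=-\nabla p,\qquad \det F=1,\qquad Y[0]=(f,g).
\end{equation}
They make sense for Lipschitz maps, because $F^T\Box Y$ differs from $\partial^\alpha(F^T\partial_\alpha X)$ by a gradient. We call the data \emph{compatible} if
$$\det(I+\nabla f)=1,\qquad \cof(I+\nabla f):\nabla g=0 .$$
To approximate rough data we also use the relaxed system
\begin{equation}\label{rel}
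\curl(F^T\Box Y)=0,\qquad \Box J=0,\qquad J:=\det F.
\end{equation}
It needs no compatibility condition, and it reduces to \eqref{ela} for compatible data. Both systems are invariant under $Y\mapsto\lambda^{-1}Y(\lambda t,\lambda y)$. The critical spaces are
$$\cB_q=\dot B^{\frac n2+1}_{2,q}\times\dot B^{\frac n2}_{2,q},\qquad \|(f,g)\|_{\cB_q}=\|(\nabla f,g)\|_{\dot B^{n/2}_{2,q}},\qquad 1\le q\le\infty .$$
Thus $\cB_1\subset\cB_2\subset\cB_\infty$, and $\cB_2=\dot H^{\frac n2+1}\times\dot H^{\frac n2}$ is the critical Sobolev space.

For small, smooth and localized data, global existence is due to Ebin \cite{Eb} and Sideris--Thomases \cite{ST} when $n=3$, and to Lei \cite{Lei} and Wang \cite{Wa} when $n=2$. Local solutions of low regularity were constructed by Andersson--Kapitanski \cite{AK} and H.~Zhang \cite{Zh}, who used a null form of wave maps type. The closest result to ours is that of Z.~Zhang and Zhou \cite{ZZ}. They proved global well-posedness for data small in $\cB_1$, by iterating in the spaces of Candy--Herr \cite{CH}.

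For wave maps, the corresponding theorem of Tataru \cite{Ta1} was extended to the critical Sobolev space by Tao \cite{Tao} and Tataru \cite{Ta2}. It is natural to ask whether smallness in $\cB_2$ also suffices for \eqref{ela}. Our first theorem shows that it does on every bounded subset of $\cB_1$, and that smallness in $\cB_\infty$ is already enough there.

\begin{theorem}\label{main}
Let $n\ge2$. There are $\kappa,\eps_0,C>0$, depending only on $n$, with the following property. Let $A\ge0$, and let $(f,g)$ be compatible data with
\begin{equation}\label{small}
\|(f,g)\|_{\cB_1}\le A,\qquad \|(f,g)\|_{\cB_\infty}\le\eps_0(1+A)^{-\kappa}.
\end{equation}
\begin{enumerate}
\item There is a global solution of \eqref{ela} with $Y[\cdot]\in C(\R;\cB_1)$, and
\begin{equation}\label{bound}
\sup_{t\in\R}\|Y[t]\|_{\cB_q}\le C\|(f,g)\|_{\cB_q},\qquad1\le q\le\infty .
\end{equation}
\item If $f,g\in H^\infty$, then $Y$ is the unique smooth solution. In general $Y$ is the unique limit of smooth solutions: if $H^\infty$ data converge to $(f,g)$ in $\cB_1$, the corresponding solutions of \eqref{rel} are eventually global, and they converge to $Y$ in $L^\infty(\R;\cB_1)$.
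\item On the set \eqref{small}, the solution map is Lipschitz from $\cB_1$ to $L^\infty(\R;\cB_1)$, with constant $\exp(C(1+A)^\kappa)$.
\end{enumerate}
\end{theorem}

The case $A=1$ already covers the data of \cite{ZZ}. The theorem allows $\|\nabla f\|_{L^\infty}$ to be arbitrarily large; Lemma \ref{tower} gives examples. The next result answers the question above in the negative for $n\ge3$.

\begin{theorem}\label{infl}
Let $n\ge3$, $1<q\le\infty$ and $\eps>0$. There are compatible data $f,g\in C_c^\infty$ and $t_*\in(0,\eps)$ such that the smooth solution of \eqref{ela} exists on $[0,t_*]$ and
$$\|(f,g)\|_{\cB_q}\le\eps,\qquad\|Y[t_*]\|_{\cB_\infty}\ge\eps^{-1}.$$
Moreover, if $\kappa<\frac{n-2}2$, then \eqref{bound} fails for every choice of $\eps_0$ and $C$, even if $\cB_\infty$ is replaced by $\cB_q$ in \eqref{small}.
\end{theorem}

So for $n\ge3$ small data well-posedness holds in $\cB_q$ exactly when $q=1$, and the polynomial threshold in \eqref{small} is optimal up to the value of $\kappa$. In two dimensions we prove a weaker form of ill-posedness.

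\begin{theorem}\label{two}
Let $n=2$ and $1<q\le\infty$. There is no ball of $\cB_q$ centered at the origin, and no $T>0$, for which the solution map on compatible $C_c^\infty$ data with global smooth solutions is uniformly continuous into $L^\infty([0,T];\cB_q)$.
\end{theorem}

We do not determine the best $\kappa$. In particular, we leave open whether $\kappa=0$ is possible when $n=2$. Theorem \ref{infl} does not assert blow-up in finite time.

When $A$ is large, the action of low frequencies on high ones is not perturbative. A wave of frequency $\xi$ is polarized orthogonally to $(\cof F)\xi$, and low frequencies rotate this polarization. We remove the rotation with a pseudodifferential gauge. The gauge is isometric on transverse waves, and this is why the constant in \eqref{bound} does not depend on $A$. The function spaces and the idea of renormalization are Tao's \cite{Tao}. Defining a gauge by an ODE in the frequency parameter follows \cite{Ta2,StT}, and \cite{StT} also treats large wave maps whose dyadic pieces are suitably small. A relaxation like \eqref{rel} is used by Giardi \cite{Gi} for ideal MHD.

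For Theorem \ref{infl}, we use data small in $\cB_q$ to compress a plane strongly near one point. There a vortex of small Lagrangian norm is strongly nonlinear. Using a large deformation to produce critical ill-posedness is an idea of Bourgain--Li \cite{BL} for the Euler equations. The proof of Theorem \ref{two} is in the spirit of D'Ancona--Georgiev \cite{DG}.

Section 2 fixes notation and Section 3 describes the function spaces. Section 4 contains the renormalization. Theorem \ref{main} is proved in Section 5, and Theorems \ref{infl} and \ref{two} in Section 6.

\section{Notations}

Constants $C$, and those implicit in $\lesssim$, depend only on $n$ unless indicated otherwise. We write $\partial=(\partial_t,\nabla)$, $\Box=\partial^\alpha\partial_\alpha$ and $Q_0(a,b)=\partial^\alpha a\,\partial_\alpha b$. Products of tensors are taken componentwise, and fixed contractions are often suppressed. We put $a^{(z)}(t,y)=a(t,y-z)$ and $x_+=\max(x,0)$.

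For $h\in\R$, let $P_{\le h}$ have symbol $\varphi(2^{-h}\xi)$, where $\varphi$ is a radial bump equal to $1$ on $|\xi|\le1$ and supported in $|\xi|\le2$. For integers $k$, let $P_k=P_{\le k}-P_{\le k-1}$ and $\tilde P_k=\sum_{|j-k|\le4}P_j$. We abbreviate
$$a_k=P_ka,\qquad a_{\le h}=P_{\le h}a,\qquad a^\flat=P_{\le-10}a.$$
A function has frequency $2^k$ if its spatial Fourier support lies in $|\xi|\sim2^k$. For such a function we write
$$\|\phi[t]\|=\|\phi(t)\|_{\dot H^{n/2}}+\|\partial_t\phi(t)\|_{\dot H^{n/2-1}} .$$
Thus $\|Y[t]\|_{\cB_q}$ is comparable to the $\ell^q$ norm of $\|F_k[t]\|$. A \emph{smooth solution} is one with $Y\in C^\infty_tH^\infty_y$ and with $J$ bounded below by a positive constant on compact time intervals.

\section{Function spaces}

\subsection{The spaces of Tao}
We work on $[-T,T]\times\R^n$, and no constant depends on $T$. For $a=a_\infty+\sum_ja_j$ with $a_\infty$ constant, put
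$$\|a\|_{\cM}=\|a\|_{L^\infty_{t,y}}+\Big(\sum_j\|a_j\|_{S_j}^2\Big)^{1/2},$$
where $S_j$ is the space in the following theorem.

\begin{theorem}[Tao]\label{tao}
Let $n\ge2$. There are $\delta_1\in(0,\frac12)$ and Banach spaces $S_k$, $N_k^\circ$, invariant under spatial translations and covariant under dyadic scaling, with the following properties. On functions of frequency $2^k$, changing $k$ by $O(1)$ gives equivalent norms, and
\begin{equation}\label{T1}
\begin{gathered}
\sup_t\|\phi[t]\|\lesssim\|\phi\|_{S_k}\lesssim\|\phi[0]\|+\|\Box\phi\|_{N^\circ_k},\\
\|G\|_{N^\circ_k}\lesssim\|G\|_{L^1_t\dot H^{n/2-1}} .
\end{gathered}
\end{equation}
If $\phi$ and $G$ have frequency $2^l$, then
\begin{align}
\|P_k(a\phi)\|_{S_k}&\lesssim2^{-\delta_1(l-k)_+}\|a\|_{\cM}\|\phi\|_{S_l},\label{T2}\\
\|P_k(aG)\|_{N^\circ_k}&\lesssim2^{-\delta_1(l-k)_+}\|a\|_{\cM}\|G\|_{N^\circ_l}.\label{T3}
\end{align}
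If $\phi^i$ has frequency $2^{k_i}$ and $\|\phi^i\|_{S_{k_i}}\le1$, and $k_*$ is the largest $k_i$ that occurs, then
\begin{align}
\|P_kQ_0(\phi^2,\phi^3)\|_{N^\circ_k}&\lesssim2^{-\delta_1(k_*-k)},\label{T4}\\
\|P_k(\phi^1Q_0(\phi^2,\phi^3))\|_{N^\circ_k}&\lesssim2^{-\delta_1(k_*-k)}\,2^{-\delta_1(k_1-\min(k_2,k_3))_+}.\label{T5}
\end{align}
\end{theorem}

This is \cite[Theorem 3]{Tao}, together with the definitions of $S_k$ and $S(c)$ in that paper. For the gain in \eqref{T2}, see also \cite[(4.3)]{Ta2}. Tao uses an algebra $S(c)$ attached to a frequency envelope $c$. Taking for $c$ the normalized envelope of $a$ gives $\|a\|_{S(c)}\lesssim\|a\|_\cM$, and hence the form above. The estimates extend by density to the $H^\infty$ functions used below. By translation invariance, convolution in $y$ with an integrable kernel is bounded on all these spaces.

\subsection{A stronger norm for source terms}
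We also need a gain in \eqref{T3} when $l\ll k$, and we build it into the norm. Let $\delta=\delta_1/3$. For $G$ of frequency $2^j$ define
\begin{equation}\label{Ndef}
\|G\|_{N_j}=\|G\|_{N_j^\circ}+\sup_{k\ge j+10}\ \sup_{\psi}\,2^{\delta(k-j)}\|\psi G\|_{N^\circ_k},
\end{equation}
where $\psi$ has frequency $2^k$ and $\|\psi\|_{S_k}\le1$.

\begin{lemma}\label{Nlem}
The estimates \eqref{T1}, \eqref{T4} and \eqref{T5} hold with $N,\delta$ in place of $N^\circ,\delta_1$. If $G$ has frequency $2^l$, then for all $j$
\begin{equation}\label{N3}
\|P_j(aG)\|_{N_j}\lesssim2^{-\delta(j-l)}\|a\|_\cM\|G\|_{N_l}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{T1}, Bernstein's inequality gives
$$\|\psi G\|_{L^1\dot H^{n/2-1}}\lesssim2^{j-k}\|G\|_{L^1\dot H^{n/2-1}}.$$

Let $H=P_j(\phi^1Q_0(\phi^2,\phi^3))$, and let $\alpha\lesssim1$ be the bound for $\|H\|_{N^\circ_j}$ in \eqref{T5}. By \eqref{T3}, $\|\psi H\|_{N_k^\circ}\lesssim\alpha$. We also have $\|\psi H\|_{N^\circ_k}\lesssim2^{-\delta_1(k-k_*)}$. This is clear if $k<k_*+10$. Otherwise write $P_j$ as a convolution, apply \eqref{T5} to $\psi$ times a translate of $Q_0(\phi^2,\phi^3)$, and multiply by the translate of $\phi^1$ using \eqref{T3}. Since $\alpha\le2^{-\delta_1(k_*-j)}$, the geometric mean with weights $\frac23,\frac13$ gives
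$$\|\psi H\|_{N^\circ_k}\lesssim\alpha^{1/3}2^{-\delta(k-j)}.$$
This proves the new \eqref{T5}, and \eqref{T4} is proved in the same way.

For \eqref{N3}, let $\|a\|_\cM=\|G\|_{N_l}=1$ and $H=P_j(aG)$. The bound for $\|H\|_{N^\circ_j}$ follows from \eqref{T3} if $l\ge j-20$. If $l<j-20$, replace $a$ by $\tilde P_ja$ and use \eqref{Ndef}. Finally, $\|\psi H\|_{N^\circ_k}\lesssim2^{-\delta(k-l)}$. For $k<l+10$ this follows from \eqref{T3}. For $k\ge l+10$, write $\psi H$ as an average of the products $a^{(z)}(\psi G^{(z)})$, and use \eqref{Ndef} and \eqref{T3}.
\end{proof}

From now on \eqref{T4} and \eqref{T5} are used in this stronger form. We set
$$\|\phi\|_{\cS_k}=\|\phi[0]\|+\|\Box\phi\|_{N_k}\gtrsim\|\phi\|_{S_k}.$$

\subsection{Products}
Let $\sigma=\delta/4$ and
\begin{gather*}
\|a\|_\cA=|a_\infty|+\sum_j\|a_j\|_{S_j},\\
\|a\|_+=\sum_j2^{\sigma j}\|a_j\|_{S_j},\qquad\|a\|_*=\sum_j2^{-\sigma j_+}\|a_j\|_{S_j}.
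\end{gather*}
The last norm is used only when $a_\infty=0$. By \eqref{T2} and the paraproduct decomposition,
\begin{equation}\label{tame}
\|P_k(ab)\|_{S_k}\lesssim\sum_{l\ge k-4}2^{-\delta(l-k)}\big(\|a\|_\cM\|b_l\|_{S_l}+\|b\|_\cM\|a_l\|_{S_l}\big).
\end{equation}
Hence $\cM$ and $\cA$ are algebras, $\|a\|_\cM\lesssim\|a\|_\cA$, and
\begin{equation}\label{prod}
\|ab\|_+\lesssim\|a\|_\cM\|b\|_++\|b\|_\cM\|a\|_+,\qquad\|ab\|_*\lesssim\|a\|_\cA\|b\|_* .
\end{equation}
For the second estimate, sum the bound
\begin{equation}\label{dyad}
\|P_k(a_ib_l)\|_{S_k}\lesssim2^{-\delta(\max(i,l)-k)}\|a_i\|_{S_i}\|b_l\|_{S_l}.
\end{equation}
Since $\|a_j^{(z)}-a_j\|_{S_j}\lesssim\min(1,2^j|z|)\|a_j\|_{S_j}$, we also have
\begin{equation}\label{osc}
\|a-a^\flat\|_\cA+\langle z\rangle^{-1}\|a^{(z)}-a\|_\cA+\|\partial a^\flat\|_{L^\infty}\lesssim\|a\|_+ .
\end{equation}

\section{Renormalization}

Let $Y,\bar Y$ be smooth solutions of \eqref{rel} on $[-T,T]$, with deformation gradients $F,\bar F$ and Jacobians $J,\bar J$. Let
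$$2\le M\le\Lambda,\qquad\eta=\Lambda^{-\kappa_0}.$$
The constant $\kappa_0=\kappa_0(n)$ is chosen much larger than all the exponents $C$ below, none of which depends on it. Suppose that there is a sequence with $\gamma_k\le2^{\sigma|k-l|/2}\gamma_l$ for all $k,l$, and
\begin{equation}\label{H}
\begin{gathered}
\|F_k\|_{\cS_k}+\|\bar F_k\|_{\cS_k}\le\gamma_k,\qquad\sum_k\gamma_k\le\Lambda,\qquad\sup_k\gamma_k\le\eta,\\
\sup_t\sum_k\|F_k[t]\|\le M,\qquad\|J-1\|_{L^\infty}\le\eta .
\end{gathered}
\end{equation}
Put $\tilde F=F-\bar F$ and
$$d_k=\|\tilde F_k\|_{\cS_k},\qquad\cD_k=\sum_j2^{-\sigma(j-k)_+}d_j,\qquad\cE_k=\Lambda^C(\eta d_k+\gamma_k\cD_k).$$
The exponent in $\cE_k$ may increase from line to line.

\begin{proposition}\label{key}
Under these assumptions,
\begin{align}
\|\tilde F_k\|_{S_k}&\le M^C\|\tilde F_k[0]\|+\cE_k,\label{Ka}\\
d_k&\le M^C\|F\|_\cA\|\tilde F_k\|_{S_k}+\cE_k,\label{Kb}\\
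\sup_t\|\tilde F_k[t]\|&\lesssim\|\tilde F_k[0]\|+\Lambda^C\big(\eta^{1/2}\cD_k+\|(J-\bar J)_k[0]\|\big).\label{Kc}
\end{align}
\end{proposition}

The proof occupies this section. By scaling we take $k=0$. Let $\cE=\cE_0$, $\Phi=F^\flat$ and $Z=P_0(Y-\bar Y)$. Then $\nabla Z=\tilde F_0$, and the corresponding norms of $Z$ and $\tilde F_0$ are comparable.

\subsection{The gauge and its calculus}
Write $\dot F_h=\partial_hF_{\le h}$ and $\gamma_h=\gamma_{\lfloor h\rfloor}$. Then $\dot F_h$ has frequency $2^h$ and $\|\dot F_h\|_\cA\lesssim\gamma_h$. By \eqref{H} and Bernstein's inequality,
$$|F_{\le h}|+\int|\dot F_h|\,dh\lesssim M.$$
Writing $P_{\le h}$ as a convolution, we get
$$|\det F_{\le h}-J_{\le h}|\lesssim M^{n-1}\|F(t)\|_{BMO}\lesssim M^{n-1}\|\gamma\|_{\ell^2}\le M^{n-1}(\eta\Lambda)^{1/2}.$$
Therefore $\det F_{\le h}\ge\frac12$.

Fix $\chi\in C_c^\infty(\R^n\setminus0)$ equal to $1$ on $\frac18\le|\xi|\le8$. For $\xi$ in its support, and for a matrix $H$, define
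$$m=(\cof F_{\le h})\xi,\qquad m'[H]=\big(\cof'(F_{\le h})[H]\big)\xi,\qquad b[H]=\frac{m\,(m'[H])^T}{|m|^2}.$$
Then $M^{-1}\lesssim|m|\le M^C$. Define matrices $U$ and $V=U^{-1}$, functions of $(h,t,y,\xi)$, by
\begin{equation}\label{ode}
\partial_hU=-b[\dot F_h]U,\qquad\partial_hV=Vb[\dot F_h],\qquad U=V=I\ \text{ at }h=-\infty .
\end{equation}
If $\partial_hu=-b[\dot F_h]u$, then $m\cdot u$ is independent of $h$, and
$$\big|\partial_h|u|\big|\le|m\cdot u|\,|\partial_hm|\,|m|^{-2}.$$
Integrating forward and backward in $h$ gives
\begin{equation}\label{iso}
|U|+|V|\le M^C,\qquad\xi^TV=m^T,\qquad|Uu|=|u|\ \text{ if }u\perp\xi .
\end{equation}
By Duhamel's formula and induction, the $\xi$-derivatives of $U,V$ of order at most $n+3$ are also bounded by $M^C$.

A \emph{symbol} is a polynomial in the entries of $F_{\le h}$, $F_{\le h}^{-1}$, $|m|^{-2}$, $U$ and $V$, with coefficients smooth in $\xi$, or a product of such expressions for several values $h\le-10$.

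\begin{lemma}\label{symb}
Every symbol $a$, and each of its $\xi$-derivatives of order at most $n+3$, satisfies
$$\|a\|_\cM\le M^C,\qquad\|a\|_\cA\le\Lambda^C,\qquad\|a\|_+\le M^C\eta ,$$
uniformly in $h\le-10$ and $\xi\in\operatorname{supp}\chi$.
\end{lemma}

\begin{proof}
Fix $\xi$. Let $u(h)$ be the vector formed by the five listed quantities and their $\xi$-derivatives. By \eqref{prod} it suffices to estimate $u$. It solves an equation $\partial_hu=p(u)\dot F_h$ with $p$ a polynomial. It is constant at $h=-\infty$, and $|u|\le R$ for some $2\le R\le M^C$.

Since $\int\gamma_h\,dh<\infty$, we can solve this equation from $-\infty$ in the Banach algebra with norm $\|\cdot\|_\cA+\|\cdot\|_+$, for as long as that norm stays bounded. Assume that $\|u\|_\cM\le2R$ up to some $h$. Then $\|p(u)\|_\cM\le M^C$, and \eqref{prod} gives
$$\|\partial_hu\|_+\le M^C\gamma_h(2^{\sigma h}+\|u\|_+).$$
As $M^C\eta\le\sigma/10$, Gronwall's inequality yields $\|u(h)\|_+\le M^C\eta2^{\sigma h}$.

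Now estimate $P_j(p(u)\dot F_h)$ by \eqref{T2}. If $j\le h+5$, we use $\|p(u)\|_\cM\le M^C$. If $j>h+5$, we use
$$\|\tilde P_jp(u)\|_{S_j}\lesssim2^{-\sigma j}\|p(u)\|_+\le2^{-\sigma(j-h)}.$$
In both cases $\|P_j\partial_hu\|_{S_j}\le M^C2^{-\sigma|j-h|}\gamma_h$. Integrating in $h$ gives
$$\|u\|_\cA\le M^C\Lambda,\qquad\|u\|_\cM\le R+M^C\|\gamma\|_{\ell^2}\le R+1.$$
This improves the assumption, and the lemma follows by continuity in $h$.
\end{proof}

Unless stated otherwise, symbols are now evaluated at $h=-10$, where $F_{\le h}=\Phi$. For $\phi$ of frequency $1$, let
$$T_a\phi=\int\check a(z)^\flat\,\phi^{(z)}\,dz,\qquad\check a(t,y,z)=(2\pi)^{-n}\int e^{iz\cdot\xi}\chi(\xi)a(t,y,\xi)\,d\xi .$$
The kernel $\check a(z)$ obeys the bounds of Lemma \ref{symb} with an extra factor $\langle z\rangle^{-n-3}$. Each $T_a$ enlarges the frequency support by at most $2^{-9}$, so all supports below stay inside $\{\chi=1\}$.

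For symbols $a,a'$ we have, as operators on $S_0$, $N_0^\circ$, $N_0$ or $L^2_y$,
\begin{equation}\label{calc}
\|T_a\|\le M^C,\qquad\|T_aT_{a'}-T_{aa'}\|\le M^C\eta .
\end{equation}
The first bound follows from \eqref{T2}, \eqref{T3} and \eqref{N3}. For the second, \eqref{osc} allows us to replace $\check a(z)^\flat(\check a'(z')^\flat)^{(z)}$ by $(\check a(z)\check a'(z'))^\flat$ in the double integral. The same replacement, after a change of variables in $y$, gives
\begin{equation}\label{TT}
\|T_a\phi\|_{L^2}^2=\langle T_{a^*a}\phi,\phi\rangle+O(M^C\eta)\|\phi\|_{L^2}^2 .
\end{equation}
Also $\|[\partial_t,T_a]\|_{L^2\to L^2}\le M^C\eta$, by \eqref{osc}.

\subsection{Paralinearization}
We let $b$ act on tensors by $H\otimes v\mapsto b[H]v$, and we write $Q_0(\Phi,Z)=\partial^\alpha\Phi\otimes\partial_\alpha Z$. By \eqref{T4},
\begin{equation}\label{QZ}
\|Q_0(\Phi,Z)\|_{N_0}\lesssim\|F\|_\cA\|Z\|_{S_0}.
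\end{equation}

\begin{lemma}\label{para}
We have
\begin{gather}
\|\Box Z+2T_bQ_0(\Phi,Z)\|_{N_0}\le\cE,\label{pe}\\
\|T_{m^T}Z\|_{S_0}\lesssim\|(J-\bar J)_0[0]\|+\cE.\label{pc}
\end{gather}
\end{lemma}

\begin{proof}
Let $a$ be a polynomial in $F,\bar F$, and let $\tilde a$ be one that vanishes when $F=\bar F$. By \eqref{tame} and \eqref{prod},
\begin{equation}\label{poly}
\begin{gathered}
\|a\|_\cA\le\Lambda^C,\qquad\|a_j\|_{S_j}\le\Lambda^C\gamma_j,\\
\|a^\flat\|_+\le\Lambda^C\gamma_0,\qquad\|\tilde a\|_*\le\Lambda^C\cD_0 .
\end{gathered}
\end{equation}
Since $\|F-\Phi\|_*\lesssim\gamma_0$, we also have
\begin{equation}\label{freeze}
\|a(F)^\flat-a(\Phi)^\flat\|_\cA\le\Lambda^C\gamma_0 .
\end{equation}
The commutator of $P_0$ with a factor $a^\flat$ is an average of terms containing $(a^\flat)^{(z)}-a^\flat$. By \eqref{osc} and \eqref{poly}, it gains a factor $\Lambda^C\gamma_0$.

With $W=\Box Y$, system \eqref{rel} reads
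\begin{equation}\label{sys}
F^T\nabla W-(\nabla W)^TF=0,\qquad\cof F:\nabla W+{\det}''(F)[\partial^\alpha F,\partial_\alpha F]=0 .
\end{equation}
We subtract the equations for $\bar Y$ and apply $P_0$.

\emph{Terms containing $W$.} These have the form $\cL(a,W)$, bilinear in $a$ and $\nabla W$, where $a=F$ or $a=\cof F$. The first is a curl of $F^TW$, and the second is $\dv((\cof F)^TW)$ by the Piola identity. These identities persist for the dyadic pieces of $a$ and for differences. We apply \eqref{N3} directly when $l\le5$, and to the divergence form when $l>5$. The latter gains $2^{-l}$, so
$$\|P_0\cL(a_i,W_l)\|_{N_0}\lesssim2^{-\delta|l|}\|a_i\|_{S_i}\|\nabla W_l\|_{N_l}.$$
The left side vanishes unless $i\le l_++5$.

The difference of the two terms is $\cL(a(F),\tilde W)+\cL(\tilde a,\bar W)$, where $\tilde W=W-\bar W$ and $\tilde a=a(F)-a(\bar F)$. Summing the last estimate and using \eqref{poly}, we get
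\begin{align*}
\|P_0\cL(\tilde a,\bar W)\|_{N_0}&\lesssim\sum_l2^{-\delta|l|+\sigma l_+}\gamma_l\|\tilde a\|_*\le\cE,\\
\|P_0\cL(a-a^\flat,\tilde W)\|_{N_0}&\le\Lambda^C\gamma_0\sum_l2^{-\delta|l|+\sigma l_+/2}d_l\le\cE .
\end{align*}
After commuting $P_0$ and using \eqref{freeze}, what remains is $\cL(a(\Phi)^\flat,\Box Z)$, up to an error $\cE$.

\emph{The null form.} Its difference is
$${\det}''(F)\,Q_0(F+\bar F,\tilde F)+\big({\det}''(F)-{\det}''(\bar F)\big)Q_0(\bar F,\bar F).$$
Each term has three factors, of which one is a difference. Decompose them dyadically, and let $2^l$ be the frequency of the difference factor. We use \eqref{T5}, or \eqref{T4} for the constant part of $\det''$.

Suppose one of the other two factors has frequency $2^i$ with $i\ge-11$. Then the gain $2^{-\delta k_*}$ is $\lesssim2^{-\delta i/2}2^{-\delta l_+/2}$, and these contributions sum to at most $\Lambda^C\gamma_0\cD_0$ by \eqref{poly}. So we may apply $\flat$ to both of the other factors, and then $l=O(1)$.

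In the second term the factor of frequency $1$ is now undifferentiated, and \eqref{T5} gives the bound
$$\Lambda^C\cD_0\sum_{i,i'\le-9}2^{\delta\min(i,i')}\gamma_i\gamma_{i'}\le\cE.$$
In the first term we commute $P_0$ onto $\tilde F$ and use \eqref{freeze}. Replacing $\bar F^\flat$ by $\Phi$ costs $\Lambda^C\cD_0d_0\le\cE$. This leaves $2{\det}''(\Phi)^\flat Q_0(\Phi,\nabla Z)$. The gradient can be moved outside $Q_0$ with error $\cE$, since $\|\nabla\Phi\|_\cA\lesssim\gamma_0$.

\emph{Solving for $\Box Z$.} Let $\ell(v)=\Phi^Tv\otimes\xi-\xi\otimes\Phi^Tv$, and let $m'$ act by $H\otimes v\mapsto m'[H]\cdot v$. We have shown that
$$\|T_\ell\Box Z\|_{N_0}+\|T_{m^T}\Box Z+2T_{m'}Q_0(\Phi,Z)\|_{N_0}\le\cE .$$
Since $\Phi^{-T}\xi$ is parallel to $m$, every vector $v$ satisfies
$$v=\Big(I-\frac{mm^T}{|m|^2}\Big)\frac{\Phi^{-T}\ell(v)\xi}{|\xi|^2}+\frac m{|m|^2}\,(m\cdot v).$$
The coefficients here are symbols. Thus \eqref{pe} follows from \eqref{calc} and \eqref{QZ}.

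\emph{The constraint.} Write $J-\bar J=a:\tilde F$ with $a=\int_0^1\cof(\bar F+s\tilde F)\,ds$. By \eqref{dyad}, \eqref{poly} and the commutator bound, $(J-\bar J)_0=a^\flat:\tilde F_0$ up to an error $\cE$ in $S_0$. Moreover
$$\|a^\flat-(\cof\Phi)^\flat\|_\cA\le\Lambda^C(\cD_0+\gamma_0),\qquad(\cof\Phi)^\flat:\nabla Z=iT_{m^T}Z.$$
Since $\Box(J-\bar J)=0$, \eqref{pc} follows from \eqref{T1}.
\end{proof}

Estimate \eqref{Kb} follows at once from \eqref{pe}, \eqref{calc} and \eqref{QZ}.

\subsection{The renormalized equation}

\begin{lemma}\label{ren}
The function $w=T_VZ$ satisfies $\|\Box w\|_{N_0^\circ}\le\cE$.
\end{lemma}

\begin{proof}
For variable $h$, put $\beta=b[\dot F_h]$ and $\beta_\alpha=b[\partial_\alpha F_{\le h}]$. By \eqref{ode},
$$\partial_h\big((\partial_\alpha V-V\beta_\alpha)U\big)=V\big(\partial_\alpha\beta-\partial_h\beta_\alpha+[\beta_\alpha,\beta]\big)U .$$
The terms containing $\partial_\alpha\dot F_h$ cancel. So the right side is bilinear in $\dot F_h$ and $\partial_\alpha F_{\le h}$, with symbols as coefficients. Integrating, we find symbols $a^h$ such that at $h=-10$
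\begin{equation}\label{curv}
\partial_\alpha V=Vb[\partial_\alpha\Phi]+\int_{-\infty}^{-10}a^h[\dot F_h,\partial_\alpha F_{\le h}]\,dh .
\end{equation}
We estimate the three terms of
$$\Box w=T_V\Box Z+2T_{\partial^\alpha V}\partial_\alpha Z+T_{\Box V}Z.$$
All errors are measured in $N_0^\circ$. By \eqref{pe} and \eqref{calc}, the first term is $-2T_{Vb}Q_0(\Phi,Z)+O(\cE)$.

For the second term, \eqref{T4} and \eqref{osc} allow us to remove $\flat$:
$$T_{\partial^\alpha V}\partial_\alpha Z=\tilde P_0\int Q_0(\check V(z),Z^{(z)})\,dz+O(\cE).$$
Insert \eqref{curv}. In the contribution of $Vb[\partial_\alpha\Phi]$, replace $Q_0(\Phi,Z^{(z)})$ by $Q_0(\Phi,Z)^{(z)}$ and restore $\flat$. By \eqref{osc} this gives $T_{Vb}Q_0(\Phi,Z)+O(\cE)$, which cancels the first term. For the integral in \eqref{curv}, the trilinear estimate gives
$$\|\dot F_h\,Q_0(F_{\le h},Z^{(z)})\|_{N_0^\circ}\lesssim\gamma_h\sum_{j\le h+2}2^{-\delta(h-j)}\gamma_j\,\|Z\|_{S_0}\lesssim\eta\gamma_hd_0 .$$
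By \eqref{T3}, its contribution is at most $M^C\Lambda\eta d_0\le\cE$.

For the third term, apply $\partial^\alpha$ to \eqref{curv}. Then $\Box V$ is the sum of $Q_0(Vb,\Phi)$, $Vb\,\Box\Phi$, and the integrals in $h$ of
$$\dot F_h\,Q_0(a^h,F_{\le h}),\qquad a^hQ_0(\dot F_h,F_{\le h}),\qquad a^h\dot F_h\,\Box F_{\le h}.$$
Let $\psi$ have frequency $1$, with $\|\psi\|_{S_0}\le1$. For $h\le-10$, \eqref{T5} and \eqref{Ndef} give
\begin{gather*}
\sum_l\|P_l(\psi\,Q_0(a,F_{\le h}))\|_{N_l^\circ}\lesssim\|a\|_\cA\sum_{j\le h+2}2^{\delta j}\gamma_j\lesssim\eta\|a\|_\cA,\\
\|\psi\,\Box F_{\le h}\|_{N_0^\circ}\lesssim\sum_{j\le h+2}2^{\delta j}\gamma_j\lesssim\eta .
\end{gather*}
We multiply by the remaining factors using \eqref{T3}. Each integrand contains $\dot F_h$, and $\int\|\dot F_h\|_\cA\,dh\lesssim\Lambda$. Hence
$$\|\tilde P_0(\psi\,\Box V)\|_{N_0^\circ}\le\Lambda^C\eta,$$
and the same holds for the $\xi$-derivatives of $V$. This bound is translation invariant, so it survives the convolution $\flat$. Therefore $\|T_{\Box V}Z\|_{N_0^\circ}\le\Lambda^C\eta d_0$.
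\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
By \eqref{calc}, $Z=T_Uw+O(\cE)$ in $S_0$. Also $\|w[0]\|\le M^C\|Z[0]\|$. Now \eqref{Ka} follows from \eqref{T1} and Lemma \ref{ren}.

Let $\cE'$ denote the last term of \eqref{Kc}, with a changing exponent, and note that $\cE\le\cE'$. Let $\Pi=I-\xi\xi^T/|\xi|^2$. Since $\xi^TV=m^T$, estimates \eqref{calc} and \eqref{pc} give $\|w-T_\Pi w\|_{S_0}\le\cE'$. Hence $Z=T_{U\Pi}w+O(\cE')$ in $S_0$.

By \eqref{iso}, $(U\Pi)^*U\Pi=\Pi$. So \eqref{TT} gives
$$\big|\|T_{U\Pi}\phi\|_{L^2}-\|T_\Pi\phi\|_{L^2}\big|\le M^C\eta^{1/2}\|\phi\|_{L^2}.$$
Apply this to $w(t)$ and $\partial_tw(t)$, using the bound for $[\partial_t,T_{U\Pi}]$. We obtain, for every $t$,
$$\|Z[t]\|\lesssim\|w[t]\|+\cE',\qquad\|w[t]\|\lesssim\|Z[t]\|+\cE'.$$
Finally $\|w[t]\|\lesssim\|w[0]\|+\cE$ by Lemma \ref{ren}. This proves \eqref{Kc}.
\end{proof}

\section{Proof of Theorem \ref{main}}

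\emph{Step 1: local smooth solutions.} By \eqref{sys} and the Piola identity, \eqref{rel} is the semilinear equation $\Box Y=-F^{-T}\nabla p$, where
$$\dv(JF^{-1}F^{-T}\nabla p)=\mathcal Q:=\partial^\alpha\cof F:\partial_\alpha F=\dv\big((\partial^\alpha\cof F)^T\partial_\alpha Y\big).$$
Let $s>\frac n2+1$ be an integer. The Lax--Milgram theorem, interior elliptic regularity and the standard commutator estimate give, respectively,
\begin{gather*}
\|\nabla p\|_{L^2}\lesssim\|\partial Y\|_{L^2},\qquad\|\nabla p\|_{L^\infty}\lesssim\|\nabla p\|_{L^2}+\|\mathcal Q\|_{L^\infty},\\
\|\nabla p\|_{H^s}\lesssim(1+\|\nabla p\|_{L^\infty})\|\partial Y\|_{H^s}.
\end{gather*}
The constants here depend on $s$ and on the $L^\infty$ norms of $F$, $\partial F$ and $1/J$. The same estimates for differences show that $\partial Y\mapsto F^{-T}\nabla p$ is locally Lipschitz on $H^s$ where $\inf J>0$.

Picard iteration therefore gives a unique local smooth solution for $H^\infty$ data with $\inf J(0)>0$. By Gronwall's inequality, first in $L^2$ and then in $H^s$, it continues as long as $F$, $\partial F$ and $1/J$ stay bounded.

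\emph{Step 2: a priori bounds.} Let $\eps=\eps_0(1+A)^{-\kappa}$. Call $H^\infty$ data \emph{admissible} if
$$\|(f,g)\|_{\cB_1}\le A+1,\qquad\|(f,g)\|_{\cB_\infty}\le2\eps,\qquad\sum_k\|J_k[0]\|\le\eps .$$
Let $Y$ be a smooth solution on $[-T,T]$ with admissible data. Then $\|J-1\|_{L^\infty}\lesssim\eps$, because $\Box J=0$. Put
$$c_k=\sup_j2^{-\sigma|j-k|/2}\|F_j[0]\|,\qquad\gamma_k=2\sup_j2^{-\sigma|j-k|/2}\|F_j\|_{\cS_j}.$$
Assume for now that \eqref{H} holds for this $\gamma$, with $M\ge1+A$.

For each $k$, apply Proposition \ref{key} with $\bar Y=Y^{(z)}$, where $z=2^{-k}e_i$ and $1\le i\le n$. Then $d_j\lesssim\min(1,2^{j-k})\gamma_j$. Hence
$$\cD_k\lesssim\gamma_k,\qquad\cE_k\le\Lambda^C\eta\gamma_k.$$
The function $\sum_i|1-e^{-i\xi_i}|^2$ is bounded below on $\frac14\le|\xi|\le4$. So $F_k$ is recovered from these $n$ differences by convolution with kernels bounded in $L^1$. Thus \eqref{Ka} gives
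$$\|F_k\|_{S_k}\le M^Cc_k+\Lambda^C\eta\gamma_k,$$
and therefore $\|F\|_\cA\le M^C$. Now \eqref{Kb} gives $\|F_k\|_{\cS_k}\le M^Cc_k+\Lambda^C\eta\gamma_k$. Taking envelopes, absorbing the last term, and then using \eqref{Kc}, we obtain
\begin{equation}\label{apr}
\gamma_k\le M^{C_1}c_k,\qquad\sup_t\|F_k[t]\|\le C_1c_k+\Lambda^{C_1}\|J_k[0]\|,
\end{equation}
where $C_1$ depends only on $n$.

Choose $M=C_2(1+A)$ with $C_2$ large, and let
$$\Lambda=M^{C_1+2},\qquad\kappa=(\kappa_0+1)(C_1+2).$$
Take $\eps_0$ so small that $\eps\ll\eta/\Lambda$. Then \eqref{apr} gives back \eqref{H} with $\Lambda,\eta,M$ halved.

To remove the assumption \eqref{H}, consider $F^\lambda(t,y)=F(\lambda t,\lambda y)$ on the fixed interval $[-T,T]$, for $0<\lambda\le1$. These are solutions whose data are admissible up to a fixed factor, so the argument above applies to them. By \eqref{T1}, $F^\lambda$ depends continuously on $\lambda$ in the norm $\sum_k\|P_k\cdot\|_{\cS_k}$. Moreover $\|\Box F^\lambda\|_{L^1\dot B^{n/2-1}_{2,1}}\to0$ as $\lambda\to0$, so \eqref{H} holds for small $\lambda$. By continuity, \eqref{H} and \eqref{apr} hold for $\lambda=1$.

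\emph{Step 3: the Lipschitz estimate.} Two solutions with admissible data satisfy \eqref{H}, with $\gamma$ the average of their envelopes. Combining \eqref{Ka} and \eqref{Kb}, and absorbing the term $\Lambda^C\eta d_k$, we get
$$d_k\le L\big(\|\tilde F_k[0]\|+\gamma_k\cD_k\big),\qquad L=\Lambda^C.$$
Let $\omega_k=\exp(-BL\sum_{j\le k}\gamma_j)$, where $B$ is a large constant depending on $n$. Then $BL\gamma_k\omega_k\le\omega_{k-1}-\omega_k$ and $BL\eta\le\sigma/10$. Consequently
$$\sum_{k\ge j}\gamma_k\omega_k\lesssim\frac{\omega_j}{BL},\qquad\sum_{k<j}2^{-\sigma(j-k)}\gamma_k\omega_k\lesssim\eta\,\omega_j .$$
It follows that $L\sum_k\omega_k\gamma_k\cD_k\le\frac12\sum_j\omega_jd_j$. Since $e^{-BL\Lambda}\le\omega_k\le1$, we conclude that
\begin{equation}\label{lip}
\sup_t\|(Y-\bar Y)[t]\|_{\cB_1}\le e^{C(1+A)^\kappa}\|(Y-\bar Y)[0]\|_{\cB_1}.
\end{equation}

\emph{Step 4: global regularity.} Apply \eqref{lip} to $Y$ and $Y^{(z)}$, divide by $|z|$, and let $z\to0$. This bounds $\partial F$ in $\dot B^{n/2}_{2,1}\subset L^\infty$, uniformly in $T$. By Step 2, $F$ and $1/J$ are bounded as well. By Step 1, every admissible datum has a global smooth solution.

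\emph{Step 5: rough data.} Let $(f,g)$ be compatible and satisfy \eqref{small}. Take $H^\infty$ data converging to it in $\cB_1$, for instance frequency truncations. Multiplication by $\dot B^{n/2}_{2,1}$ is continuous on $\dot B^{n/2}_{2,1}$ and on $\dot B^{n/2-1}_{2,1}$. Hence $\sum_k\|J_k[0]\|\to0$ along the sequence, and the data are eventually admissible.

By \eqref{lip} the solutions converge in $C_b(\R;\cB_1)$, and the limit does not depend on the sequence. In particular $\partial Y$ converges uniformly and $J\to1$, so the limit solves \eqref{ela}. Passing to the limit in \eqref{apr} gives $\|F_k[t]\|\lesssim c_k$, which implies \eqref{bound}. Passing to the limit in \eqref{lip} gives the Lipschitz bound. \qed

\section{Proof of Theorems \ref{infl} and \ref{two}}

Write $y=(y',y'')$ with $y'\in\R^2=\mathbb C$, and let $\rho=|y'|$. Both proofs use elementary rotational motions. For a smooth real function $\phi(t,\rho,y'')$, the map $y'\mapsto x'=y'e^{i\phi}$ preserves area and $\rho$, and
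\begin{equation}\label{rot}
\Box(y'e^{i\phi})=i(\Box_4\phi-\Delta_{y''}\phi)\,x'-\nabla_{x'}p,\qquad p=-\int_\rho^\infty Q_0(\phi,\phi)\,r\,dr .
\end{equation}
Here $\Box_4=\partial_t^2-\partial_\rho^2-\frac3\rho\partial_\rho$ is the radial wave operator on $\R^{1+4}$.

\subsection{Two lemmas}
The first lemma produces a large deformation at small cost in $\cB_q$.

\begin{lemma}\label{tower}
Let $D$ be a traceless diagonal matrix with largest entry $1$, and let $\tau\ge2$. For large $N$ there is a volume preserving diffeomorphism $\Theta=\mathrm{id}+f$, with $f\in C_c^\infty$, such that $\Theta(y)=\tau^Dy$ near $0$ and
$$\|(f,0)\|_{\cB_1}\lesssim_D\tau,\qquad\|(f,0)\|_{\cB_q}\lesssim_D N^{\frac1q-1}\tau\log\tau .$$
\end{lemma}

\begin{proof}
Take a divergence free vector field supported in the ball $B_2$ and equal to $Dy$ on $B_1$. Let $\Psi$ be its flow at time $\lambda=N^{-1}\log\tau$. For large $N$, $\Psi=e^{\lambda D}$ on $B_{1/2}$, and $\Psi-\mathrm{id}=O(\lambda)$ in every $C^r$. Set
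$$\Psi_j(y)=8^{-j}\Psi(8^jy),\qquad\Theta_j=\Psi_0\circ\dots\circ\Psi_{j-1}.$$
By induction, $\Theta_j=e^{j\lambda D}$ on $B_{2\cdot8^{-j}}$ and $\Theta_{j+1}-\Theta_j=e^{j\lambda D}(\Psi_j-\mathrm{id})$. Take $\Theta=\Theta_N$. Then
$$2^{kn/2}\|P_k\nabla f\|_{L^2}\lesssim\lambda\sum_{0\le j<N}e^{j\lambda}2^{-|k-3j|},$$
and both bounds follow from Young's inequality.
\end{proof}

The second lemma is a stability estimate in Eulerian variables. For a flow map with constant Jacobian, let $v=\partial_tX\circ X^{-1}$ and $E_j=\partial_jX\circ X^{-1}$. These fields are divergence free, and the equations become
\begin{equation}\label{eul}
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\textstyle\sum_jE_j\cdot\nabla E_j+\nabla p=0,\\
&\partial_tE_j+v\cdot\nabla E_j-E_j\cdot\nabla v=0 .
\end{aligned}
\end{equation}
Conversely, suppose that $(v,E)$ solves \eqref{eul} with data coming from a map $X(0)$. The flow of $v$ starting from $X(0)$ then solves the Lagrangian equation, since $\partial_jX$ and $E_j\circ X$ satisfy the same linear ODE.

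Fix an integer $s>\frac n2+1$. For $0<\theta\le1$, use the variables $z=(x',\theta x'')$.

\begin{lemma}\label{stab}
Let $u^a=(v^a,E^a)$ be divergence free, with $u^a-(0,E_\infty)\in C^\infty([0,T];H^\infty)$ for a constant matrix $E_\infty$. Suppose that $u^a$ solves \eqref{eul} with error $r$, and that $\|\nabla_zu^a\|_{L^\infty_tW^{s,\infty}_z}\le B$. There is $C_B=C(B,T)$, independent of $\theta$ and $E_\infty$, such that the following holds. If $\|r\|_{L^1_tH^s_z}\le1/C_B$, then the smooth solution $u$ with $u(0)=u^a(0)$ exists on $[0,T]$, and
$$\|u-u^a\|_{L^\infty_tH^s_z}\le C_B\|r\|_{L^1_tH^s_z}.$$
\end{lemma}

\begin{proof}
System \eqref{eul} is symmetric hyperbolic apart from the pressure. As for the Euler equations, the energy method gives a local smooth solution, which continues while $\nabla u$ is bounded.

Apply $\partial_z^\beta$, $|\beta|\le s$, to the equation for $\tilde u=u-u^a$, and pair with $\partial_z^\beta\tilde u$. The pressure and the top order terms vanish, because $v$ and the $E_j$ are divergence free. In the remaining terms $u^a$ is always differentiated, and $\nabla_x=(\nabla_{z'},\theta\nabla_{z''})$. Hence
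$$\frac d{dt}\|\tilde u\|_{H^s_z}\lesssim\big(B+\|\tilde u\|_{H^s_z}\big)\|\tilde u\|_{H^s_z}+\|r\|_{H^s_z}.$$
Gronwall's inequality and a continuity argument complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{infl}}
Let $\nu=\frac{n-2}2>0$, $D=\diag(-\nu,-\nu,1,\dots,1)$ and $\tau\ge2$.

\emph{Step 1: a vortex on the background $\tau^Dy$.} Let $\psi(t,\rho)$ solve $\Box_4\psi=0$ with data $(0,\psi_1)$, where $\psi_1\ne0$ is a radial $C_c^\infty$ function. Fix a small $T>0$ such that $\psi_t\psi_\rho\not\equiv0$ at time $T$, and fix $0\ne\zeta\in C_c^\infty(\R^{n-2})$. For $K,L\ge1$ and $\mu=\tau^{1+\nu}$, set
$$X^a=(y'e^{i\phi},\mu y''),\qquad\phi=K\zeta(y''/L)\,\psi(t,\rho),\qquad\theta=(\mu L)^{-1}.$$
This map has constant Jacobian, and along it $z=(y'e^{i\phi},y''/L)$. Its Eulerian fields are
\begin{gather*}
v^a=(i\phi_tx',0),\qquad E^a_j=(e^{i\phi}e_j+i\,\partial_{y_j}\phi\,x',0)\quad(j=1,2),\\
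E^a_j=(i\,\partial_{y_j}\phi\,x',\mu e_j)\quad(j\ge3).
\end{gather*}
As functions of $(t,z)$, they are constants plus smooth functions with fixed compact support. The bounds for the latter depend on $K$, but not on $L$ or $\mu$.

The equations for $E^a_j$ hold exactly. By \eqref{rot}, the error in the momentum equation is
$$r=(-i\Delta_{y''}\phi\,x',\ \theta\nabla_{z''}p),$$
which is $O_K(1/L)$ in $H^s_z$. By Lemma \ref{stab}, if $L=L(K)$ is large, there is an exact solution $\hat X$ on $[0,T]$ with the same data, whose fields are $O_K(1/L)$-close to $u^a$ in $H^s_z$. The choice of $L$ is independent of $\tau$.

We have $|\partial_\rho\partial_tX^a|\ge\rho|\phi_t\phi_\rho|$. Also $\partial_j\partial_t\hat X=(E_j\cdot\nabla v)\circ\hat X$, and $dy=L^{2\nu}dz$ along both flows. Enlarging $L(K)$ if necessary, we get at time $T$
$$\|\partial_t\hat X\|_{L^2_y}\lesssim KL^\nu,\qquad\|\nabla_{y'}\partial_t\hat X\|_{L^2_y}\gtrsim K^2L^\nu,$$
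with constants independent of $K$ and $\tau$. Since $n\ge3$, we have the interpolation inequality
$$\|u\|_{\dot H^1}\lesssim\|u\|_{L^2}^{1-2/n}\|u\|_{\dot B^{n/2}_{2,\infty}}^{2/n}.$$

The map $X=\tau^{-\nu}\hat X$ is again a solution, now with Jacobian $1$, and $X(0)=\tau^Dy$. Its initial velocity $g$ belongs to $C_c^\infty$. With $\alpha=(L/\tau)^\nu$, we obtain
\begin{equation}\label{ratio}
\|g\|_{\dot B^{n/2}_{2,1}}\lesssim\|g\|_{H^n}\lesssim\alpha K,\qquad\|\partial_tX(T)\|_{\dot B^{n/2}_{2,\infty}}\gtrsim\alpha K^{1+\frac n2}.
\end{equation}
Let $u=(v,E)$ denote the Eulerian fields of $X$.

\emph{Step 2: gluing.} Take $\Theta$ from Lemma \ref{tower}, with $N$ so large that $\|(\Theta-\mathrm{id},0)\|_{\cB_q}\le\alpha K$. This is where $q>1$ is used. Let $\bar u$ be the local smooth solution of \eqref{eul} with initial map $\Theta$ and zero initial velocity. For a large power $R$ of $2$, put
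$$\bar u^R(t,x)=\bar u(t/R,x/R),\qquad u^a=\bar u^R+u-u_0,\qquad u_0=(0,\tau^D).$$
The error of $u^a$ in \eqref{eul} consists of terms
$$(\bar u^R-u_0)\cdot\nabla u\qquad\text{and}\qquad(u-u_0)\cdot\nabla\bar u^R.$$
Here $u-u_0\in C([0,T];H^\infty)$. The function $\bar u^R-u_0$ is bounded and tends to $0$ locally uniformly on $[0,T]\times\R^n$, and its derivatives are $O(1/R)$. By dominated convergence the error tends to $0$ in $L^1_tH^s$.

Lemma \ref{stab}, with $\theta=1$, now gives a smooth solution $X^R$ of \eqref{ela} on $[0,T]$. For large $R$ its data are $X^R(0)=R\,\Theta(\cdot/R)$ and $\partial_tX^R(0)=g$. Its Eulerian velocities are uniformly bounded and uniformly Lipschitz, and they converge locally uniformly to $v$. So $X^R\to X$ locally uniformly, and $\partial_tX^R(T)\to\partial_tX(T)$ pointwise and boundedly. By Fatou's lemma on each dyadic block, the lower bound in \eqref{ratio} holds for $X^R$ when $R$ is large.

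Rescale by $R$. For every $K\ge1$ and $\tau\ge2$ we have found compatible $C_c^\infty$ data, and an arbitrarily small time $t_*=T/R$, such that
$$\|Y[0]\|_{\cB_q}\lesssim\alpha K,\qquad\|Y[0]\|_{\cB_1}\lesssim\tau+\alpha K,\qquad\|Y[t_*]\|_{\cB_\infty}\gtrsim\alpha K^{1+\frac n2}.$$

\emph{Step 3: choice of parameters.} We may assume that $\eps$ is small. Choose $K$ with $K^{n/2}\gg\eps^{-2}$. Then choose $\tau$ so that $\alpha K=K(L(K)/\tau)^\nu$ is a small fixed multiple of $\eps$. This proves the first assertion.

For the second, given $C$, fix $K$ with $K^{n/2}\gg C$ and let $\tau\to\infty$. If $\kappa<\nu$, then
$$\|Y[0]\|_{\cB_q}(1+\|Y[0]\|_{\cB_1})^\kappa\lesssim_K\tau^{-\nu}(1+\tau^\kappa)\to0,$$
while $\|Y[t_*]\|_{\cB_q}>C\|Y[0]\|_{\cB_q}$. \qed

\subsection{Proof of Theorem \ref{two}}
Let $n=2$, and let $\Box_4\phi=0$ with radial $C_c^\infty$ data. By \eqref{rot}, $Y_\phi=y(e^{i\phi}-1)$ is a global smooth solution of \eqref{ela}, and $iy\phi$ is a free wave on $\R^{1+2}$. As $t\to\infty$, the function $\phi$ and its derivatives are $O(t^{-3/2})$ and are supported in $|y|\le t+O(1)$. Hence $Y_\phi-iy\phi$ and its derivatives are $O(t^{-1})$ in $L^2(\R^2)$, and
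\begin{equation}\label{asy}
\|(Y_\phi-iy\phi)[t]\|_{\cB_1}\to0 .
\end{equation}

Let $\phi$ have data $(0,\eps\psi_1)$, where $\psi_1\ne0$ is supported in $\rho\le1$. Let $\phi^N$ solve $\Box_4\phi^N=0$ with data
$$\Big(\frac\pi N\sum_{j=1}^N\varphi(2^{-j}y),\ 0\Big),$$
where $\varphi$ is the bump from Section 2. Then $\|(y\phi^N)[0]\|_{\cB_q}\lesssim N^{\frac1q-1}$, and $\phi^N(0)=\pi$ on the support of $\psi_1$. At time $0$, therefore,
$$\partial_tY_\phi-\partial_tY_{\phi+\phi^N}=2i\eps y\psi_1,$$
whose norm in $\dot B^1_{2,q}$ is comparable to $\eps$.

The free wave flow is bounded on $\cB_q$. By \eqref{asy}, at a sufficiently late time $T_N$ both solutions have $\cB_q$ norm $\lesssim\eps+N^{\frac1q-1}$, and their difference has norm $\lesssim N^{\frac1q-1}$. Take these states as initial data, reverse time, and rescale so that $T_N$ becomes smaller than $T$. The distance between the data tends to $0$ as $N\to\infty$, while the distance between the solutions in $L^\infty([0,T];\cB_q)$ stays $\gtrsim\eps$. \qed

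\end{document}
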